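# Planar webs of maximum rank form a finite-dimensional algebraic variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum rank of a planar $d$-web is characterized by a system of nonlinear partial differential equations. We prove that, for every $d\ge4$, its solutions modulo coordinate changes are parametrized by a computable finite-dimensional algebraic variety. A web of maximum rank is analytic in suitable coordinates and is determined by its $d$-jet at one point, and the order $d$ is optimal. We find the exact rank from which webs can no longer depend on arbitrary functions. We show that the algebraic webs form an irreducible component, and that for $d=5$ every other component has smaller dimension.

## 1. Introduction

Fix $d\ge4$. A germ of planar $d$-web is an ordered family of $d$ foliations. It is given by first integrals $u_1,\dots,u_d$ that vanish at $0$ and have pairwise independent linear parts $\ell_i$. An *abelian relation* is a tuple $(f_i)$ with $f_i(0)=0$ and $\sum f_i(u_i)=0$. The *rank* is the dimension of the space of relations. By Bol's theorem it is at most $\pi_d=(d-1)(d-2)/2$.

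The web dual to a reduced plane curve of degree $d$ has rank $\pi_d$. Webs equivalent to these are *algebraizable*, and the other webs of maximum rank are *exceptional*. Chern [C] asked for the determination of all webs of maximum rank.

### Previous results

Goldberg and Lychagin [GL] characterize maximum rank by $\pi_d$ differential equations on the web invariants, written out for $d=4,5$, as a first step towards Chern's problem. They deduce that a 4-web has maximum rank if and only if it is linearizable and its curvature vanishes. This contains the Lie–Poincaré theorem that there are no exceptional 4-webs. Other criteria for maximum rank are due to Pantazi [Pa] and Hénaut [H]. Ripoll [R] and Dufour–Lehmann [DL] compute the rank of a given web.

Marín, Pereira and Pirio [MPP] construct families of exceptional $d$-webs of dimension at least $\lfloor d/2\rfloor-1$ for all $d\ge5$. Pereira and Pirio [PP1] classify the completely decomposable quasi-linear ones on compact surfaces. Fazoli and Pereira [FP] prove that abelian relations of webs on projective manifolds are Liouvillian.

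The criteria above test a given web, but do not describe the set of solutions. Chern and Griffiths [CG] expected that "the strong conditions must imply that there are not many" exceptional webs. To my knowledge, it was not known for any $d\ge5$ that they cannot depend on arbitrary functions.

### Normal form

Call a web *normalized* if
$$u_1=x,\quad u_2=y,\quad u_3(x,0)=x,\quad u_3(x,x)=2x,\quad u_i(0,y)=y\ \ (i\ge3).$$
This is the standard normal form of a 3-web, extended to $d$ foliations. Every formal, analytic or $C^\infty$ germ has a normal form in its own category, unique up to the homotheties $u_i\mapsto\varepsilon^{-1}u_i(\varepsilon x,\varepsilon y)$.

Indeed, once $u_3$ is chosen, the conditions on the axes fix the other $u_i$. Reparametrizing $u_3$ conjugates the map $x\mapsto u_3(x,x)=2x+\cdots$. By the theorems of Koenigs and Sternberg [S], this map is linearizable, uniquely up to a scalar. For fixed linear parts, the $n$-jet of the normal form is a polynomial in the $n$-jets of the $u_i$, with coefficients regular in the $\ell_i$.

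In normal form, $\ell_3=x+y$ and $\ell_i=a_ix+y$ for $i\ge4$. The $a_i$ are the values at $0$ of the basic invariants of [GL]. The point $a=(a_4,\dots,a_d)$ lies in the affine variety $U$ of tuples of distinct numbers different from $0,1$.

Let $J$ be the space of $(d+1)$-jets of normalized tuples $(u_i)$. It is the product of $U$ with a vector space. Let
$$\mathcal L_d\subset\mathcal M_d\subset J$$
be the sets of jets of the algebraizable webs and of all holomorphic webs of maximum rank.

### New results

**Theorem A.**

1. $\mathcal M_d$ is Zariski closed in $J$. Each of its points is the jet of exactly one normalized web of maximum rank, and all Taylor coefficients of this web are regular functions on $\mathcal M_d$.
2. $\dim\mathcal M_d\le\frac16(d-1)(d-2)(d+9)-4$, and a terminating algorithm computes equations for $\mathcal M_d$.
3. Every normalized formal web of maximum rank converges. Every normalized $C^\infty$ germ of maximum rank is real analytic. These germs correspond to the real points of $\mathcal M_d$.
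4. Two germs of maximum rank whose line fields have the same $d$-jet are equivalent. This is false for $(d-1)$-jets.
5. A germ of maximum rank whose line fields have the same $d$-jet as those of a web of straight lines is algebraizable.

So for each $d$, the answer to Chern's problem is a finite list of finite-dimensional irreducible algebraic families. Finiteness persists below the maximum rank, down to an exact threshold.

**Theorem B.** Put $r_d=\frac12(d-2)(d-3)+2$. Let $W$ be a $C^\infty$ or holomorphic $d$-web with $r_d$ independent abelian relations on a connected open set. On a dense open subset, the germs of $W$ are equivalent to analytic germs belonging to finitely many families. These families depend only on $d$ and are parametrized by algebraic varieties of dimension at most $d(2d-3)(2d-5)$. Both analyticity and finiteness fail with $r_d-1$ in place of $r_d$.

**Theorem C.** $\mathcal L_d$ is a smooth irreducible component of $\mathcal M_d$, of dimension $\lambda_d=\frac12d(d+3)-5$. If a plane curve has no point of multiplicity $\ge3$, then $\mathcal M_d=\mathcal L_d$ near each germ of its dual web. In particular, such a germ is not a limit of exceptional germs.

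**Theorem D.** $\dim\mathcal M_5=15$, and every irreducible component other than $\mathcal L_5$ has dimension at most $12$.

These dimensions include the base point and the homothety. For example, $15$ counts the $12$ moduli of plane quintics and these three parameters. We do not list the exceptional components; that part of Chern's problem remains open.

## 2. The linearized equations

Let $S_n$ be the space of forms of degree $n$ in $x,y$. The graded ring $R=\mathbb C[s,t]$ acts on series by $s=\partial_x$, $t=\partial_y$. Identify a linear form $\alpha x+\beta y$ with the point $(s,t)=(\alpha,\beta)$. Let $F\in R_d$ be a form with simple zeros at the $\ell_i$, and put $\gamma_i=\prod_{j\ne i}\det(\ell_i,\ell_j)^{-1}$. Apolarity and Lagrange interpolation give
$$\Sigma_n:=\operatorname{span}(\ell_1^n,\dots,\ell_d^n)=\ker\big(F(\partial)|_{S_n}\big),$$
$$A_k:=\Big\{c\in\mathbb C^d:\sum c_i\ell_i^k=0\Big\}=\big\{(\gamma_iG(\ell_i))_i:G\in R_{d-2-k}\big\}.\tag{1}$$

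Let $Z_n$ be the space of $v\in S_n^d$ such that
$$\sum_i c_i\ell_i^{k-1}v_i\in\Sigma_{n+k-1}\quad\text{for all }c\in A_k,\tag{2}$$
for $k=1,\dots,d-2$. Define $Z_n'$ by imposing (2) only for $k=1,2$. Both spaces contain
$$B_n=\{(\ell_i\circ\xi+b_i\ell_i^n)_i:\ \xi\in S_n^2,\ b\in\mathbb C^d\},$$
which accounts for changes of coordinates and of first integrals.

For $G\in R$, let $I_\sigma(G)$ be the ideal generated by the partial derivatives of $G$ of order $\le\sigma$.

**Lemma 1.** Let $f$ be a polynomial that is homogeneous for positive weights $w_1,w_2$ on $x,y$. Then $G(\partial)(qf)=0$ for all $q\in S_\sigma$ if and only if $I_\sigma(G)$ annihilates $f$.

*Proof.* The Leibniz formula
$$G(\partial)(qf)=\sum_\alpha\frac{\partial^\alpha q}{\alpha!}\,G^{(\alpha)}(\partial)f$$
gives sufficiency. Conversely, let $g=qf$ with $q$ a monomial. Then $w_1\partial_x(xg)+w_2\partial_y(yg)$ is a positive multiple of $g$. By descending induction on $\deg q$, the operator $G(\partial)$ kills $qf$ whenever $\deg q\le\sigma$. The Leibniz formula and induction on $|\alpha|$ finish the proof. ∎

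Put $m=d-3$. Introduce new variables $z=(z_1,z_2)$ and set
$$h_v=\sum_i\gamma_i\,v_i(x,y)\,\ell_i(z)^m,\qquad \Omega=\partial_x\partial_{z_2}-\partial_y\partial_{z_1}.$$
Let $Z_n^0=\{v\in Z_n:\Omega^2h_v=0\}$. For $\ell_i=\alpha_ix+\beta_iy$ put $\tau_i=\beta_i\partial_x-\alpha_i\partial_y$. Then $\Omega^2h_v=0$ means
$$\sum_i\gamma_iG(\ell_i)\,\tau_i^2v_i=0\quad\text{for all }G\in R_{m-2}.\tag{3}$$

**Lemma 2.**

(a) $Z_n'=B_n$ for $n\ge2d-2$.

(b) For $n\ge1$,
$$Z_n/B_n\cong\bigoplus_{\sigma=1}^{\min(n,m)}\big(R/I_\sigma(F)\big)^*_{n+m-2\sigma}.$$
This space is zero for $n\ge d+2$, and
$$\sum_{n\ge1}\dim Z_n/B_n\le\tfrac16(d-1)(d-2)(d+9)-4.$$

(c) $Z_n^0/B_n$ has dimension $d-3$ for $n=1$, $d-2$ for $n=2$, and $d+2-n$ for $3\le n\le d+1$. These dimensions sum to $\lambda_d$.

*Proof.* By (1), the map $v\mapsto h_v$ is onto the forms of bidegree $(n,m)$, and its kernel is $\{(\ell_i\circ\xi)_i\}$. Put
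$$D=x\partial_{z_1}+y\partial_{z_2},\qquad\Delta=z_1\partial_x+z_2\partial_y,\qquad\delta=xz_2-yz_1.$$
Again by (1), condition (2) for a given $k$ says that $F(\partial)D^{k-1}h_v=0$. Here $F(\partial)$ acts in $x,y$.

(a) The condition for $k=1$ gives $h_v=\sum\ell_i(x,y)^ng_i(z)$. The condition for $k=2$ says that $\sum\ell_i^nDg_i\in\Sigma_{n+1}$ for every $z$.

The sum $\sum_i\ell_i^nS_1$ is direct, since its annihilator $F^2R_{n+1-2d}$ has codimension $2d$ in $R_{n+1}$. Hence $\ell_i(x,y)$ divides $Dg_i$. This means that $g_i$ is constant along $\ker\ell_i$, so $g_i=b_i\ell_i(z)^m$ and $v\in B_n$.

(b) The Clebsch–Gordan decomposition writes $h_v$ uniquely as
$$h_v=\sum_{\sigma=0}^{\min(n,m)}\delta^\sigma\Delta^{m-\sigma}f_\sigma,\qquad f_\sigma\in S_{n+m-2\sigma}.$$
Both $D$ and $\Delta$ commute with $\delta$, and $\Delta$ commutes with $F(\partial)$. Also $D\Delta^jf=j(N-j+1)\Delta^{j-1}f$ for $f\in S_N$. Therefore
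$$F(\partial)D^jh_v=\sum_{\sigma\le m-j}\kappa_{j\sigma}\,\Delta^{m-j-\sigma}F(\partial)(\delta^\sigma f_\sigma),\qquad\kappa_{j\sigma}\ne0.$$
Taking $j=m,m-1,\dots,0$ shows that $v\in Z_n$ if and only if $F(\partial)(\delta^\sigma f_\sigma)=0$ for all $\sigma$. By Lemma 1, this says that $I_\sigma(F)$ annihilates $f_\sigma$. The solutions with only $f_0\ne0$ correspond to $B_n$. This proves the isomorphism.

For $1\le\sigma\le m$ put $k=d-\sigma$. Since $F$ is squarefree, its partials of order $\sigma$ have no common zero on $\mathbb P^1$. So $I_\sigma(F)$ contains two coprime forms of degree $k$. Thus $R/I_\sigma(F)$ has dimension at most $k^2$ and vanishes in degrees above $2k-2$. The inequality $n+m-2\sigma>2k-2$ is equivalent to $n\ge d+2$.

Only degrees $\ge k-3$ occur in the direct sum, and $I_\sigma(F)$ is zero in degrees below $k$. So the total dimension is at most
$$\sum_{k=3}^{d-1}\Big(k^2-\tfrac12(k-2)(k-3)\Big)=\tfrac16(d-1)(d-2)(d+9)-4.$$

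(c) For $f\in S_N$ we have $\Omega(\delta^\sigma\Delta^jf)=\sigma(N+\sigma+1)\delta^{\sigma-1}\Delta^jf$. Hence $Z_n^0/B_n$ is the summand $\sigma=1$. The complete intersection $R/(F_s,F_t)$ has dimension $\min(j+1,2d-3-j)$ in degree $j$ for $0\le j\le2d-4$. Take $j=n+d-5$. ∎

## 3. Reduction to ordinary differential equations

We recall Bol's argument (see [PP2, Ch. 2]). If $(f_i)$ is a relation with $f_i(u)=c_iu^k+O(u^{k+1})$, then $c\in A_k$. Let $A_k(W)\subset A_k$ be the space of these leading coefficients.

The powers $du_i^{d-1}$ are independent. So differentiating a relation $d-1$ times expresses the $f_i^{(d-1)}(u_i)$ linearly through lower derivatives. Consequently a relation is determined by its $(d-2)$-jet at one point, and formal or smooth relations of an analytic web are analytic. The rank equals $\sum_k\dim A_k(W)$. It is maximal exactly when $A_k(W)=A_k$ for all $k\ge1$.

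Now let $W$ be a formal, holomorphic or $C^\infty$ germ with
$$A_1(W)=A_1,\qquad A_2(W)=A_2.\tag{4}$$
Choose $r$ relations whose span realizes all these leading coefficients; $r=2d-5$ is possible. By (1) we may assume that every component of the first relation has nonzero linear term. Use these components as the first integrals $u_i$, and take $x=u_1$, $y=u_2$.

Following Poincaré and Blaschke, we write the $r$ relations as one vector identity
$$\sum_i\Gamma_i(u_i)=0.\tag{5}$$
The first coordinate of $\Gamma_i(u)$ is $u$. Put $N=2d-2$ and
$$Y=\big(\Gamma_i^{(j)}(u_i)\big)_{1\le i\le d,\ 1\le j<N}.$$

**Proposition 3.** We have
$$du_i=\alpha_i(Y)\,dx+\beta_i(Y)\,dy,\qquad\partial_xY=V_1(Y),\qquad\partial_yY=V_2(Y),\tag{6}$$
where $\alpha_i,\beta_i,V_1,V_2$ are rational over $\mathbb Q$ and regular at $Y(0)$. They come from a finite computable list depending only on $d$ and $r$. In particular, $W$ is analytic in these coordinates and is determined by $Y(0)$.

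*Proof.* By (4), the vectors $\Gamma_3',\dots,\Gamma_d'$ form a basis of $E=\operatorname{span}(\Gamma_1',\dots,\Gamma_d')$. Fix a maximal minor of these vectors that is nonzero at $0$.

Expand (5) in a Taylor series at a variable point. Let $u_{i,j}$ be the term of degree $j$ of $u_i$ there, with $u_{i,1}=\ell_i$. Since $u_1=x$ and $u_2=y$, the part of degree $j$ of (5) determines $u_{3,j},\dots,u_{d,j}$ from the lower terms and the derivatives of the $\Gamma_i$ of order $\le j$. So the $u_{i,j}$ with $j<N$ are rational in $Y$.

Put $v_i=u_{i,N}$ and $g_i=\Gamma_i^{(N)}/N!$. Note that $v_1=v_2=0$ and that each $g_i$ has first coordinate zero. The part of degree $N$ of (5) reads
$$\sum_i\big(\Gamma_i'v_i+g_i\ell_i^N\big)=\text{a rational function of }Y.\tag{7}$$
In the part of degree $N+1$, reduce modulo $E$ and apply $F(\partial)$. This removes the terms $\Gamma_i'u_{i,N+1}$ and $\Gamma_i^{(N+1)}\ell_i^{N+1}$, leaving
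$$F(\partial)\sum_i\big(\Gamma_i''\ell_iv_i+Ng_i\ell_i^{N-1}u_{i,2}\big)\equiv\text{a rational function of }Y\pmod E.\tag{8}$$

Equations (7) and (8) are linear in $(v,g)$. We claim that at $0$ the homogeneous system has only the zero solution.

Reducing (7) modulo $E$ gives $g_i\in E$, since the $\ell_i^N$ are independent. Applying linear functionals to (7) gives (2) for $k=1$. By (4), applying the functionals that vanish on $E$ to (8) gives (2) for $k=2$. Lemma 2(a) now gives $v_i=\ell_i\circ\xi+b_i\ell_i^N$. Since $\sum\Gamma_i'\ell_i=0$, equation (7) yields $g_i=-b_i\Gamma_i'$. The first coordinate shows that $b_i=0$. Finally $v_1=v_2=0$ gives $\xi=0$. This proves the claim.

By Cramer's rule, $g$ is a rational function of $Y$, regular at $Y(0)$. Only finitely many choices of minors are involved. The identities $d\big(\Gamma_i^{(j)}(u_i)\big)=\Gamma_i^{(j+1)}(u_i)\,du_i$ now give (6). A smooth or formal solution of (6) is obtained from $Y(0)$ by the analytic flows of $V_1$ and $V_2$, so it is analytic. ∎

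**The admissible initial values.** Fix one system (6). Work on the affine open set where the chosen minors are nonzero and the forms $\alpha_idx+\beta_idy$ are pairwise independent. Let $\mathfrak a$ be the smallest ideal that is stable under $V_1,V_2$ and contains the components of
$$[V_1,V_2],\qquad V_2\alpha_i-V_1\beta_i,\qquad\sum\alpha_i\Gamma_i',\qquad\sum\beta_i\Gamma_i'.$$
It is computed by adjoining derivatives until the ideal stops growing. This terminates by Noetherianity, and termination is tested with Gröbner bases.

Every initial value $Y(0)$ arising from a web is a zero of $\mathfrak a$. Conversely, the zero set of $\mathfrak a$ is invariant under both flows, and they commute on it. So each zero is the initial value of a solution $Y(x,y)$. Along this solution the forms $\alpha_idx+\beta_idy$ are closed, and so define functions $u_i$. Moreover $d\Gamma_i'=\Gamma_i''du_i$ and $\sum\Gamma_i'du_i=0$. Thus each zero of $\mathfrak a$ gives a web with $r$ relations. Their independence is a Zariski open condition on $Y(0)$.

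**Proof of Theorem B.** At each point, filter the given space of relations by order of vanishing, and compute $A_k(W)$ from this space. On a dense open set the steps of the filtration have locally constant dimension, so they form vector bundles.

Take a local section $p\mapsto f^p$ of the bundle of relations of order $\ge k+1$, with leading coefficient $c$. Differentiate the identities
$$(f_i^p)^{(j)}(u_i(p))=0\qquad(1\le j\le k)$$
with respect to $p$ in a direction $e$. We find that $\partial_ef^p$ is a relation of order $\ge k$, with leading coefficient $-(k+1)(c_i\ell_i(e))_i$. By (1) and $R_1R_j=R_{j+1}$, it follows that
$$A_{k+1}(W)=A_{k+1}\ \Longrightarrow\ A_k(W)=A_k\qquad(1\le k\le d-3).$$

If $A_2(W)\ne A_2$, then $A_k(W)\ne A_k$ for all $2\le k\le d-2$. There would then be at most $\pi_d-(d-3)=r_d-1$ relations. So (4) holds on the dense open set. Proposition 3 with $r=2d-5$, together with the description of the initial values, gives the positive assertions.

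For sharpness, take normalized linear $u_1,\dots,u_{d-1}$ and put $u_d=y+g(x)$. Here $g$ is arbitrary, subject to $g(0)=0$ and transversality. The linear functions give $\frac12(d-2)(d-3)$ relations, and $u_d-u_2-g(u_1)=0$ is one more. This web is normalized, so $g$ is an invariant up to homothety. The same holds at nearby points after translation. If $g$ is smooth and nowhere analytic, no germ of the web is equivalent to an analytic one. ∎

## 4. The variety $\mathcal M_d$

**Lemma 4.** Let $(u_i)$ be a formal web of maximum rank.

(a) For arbitrary series $f_i$, if $\sum f_i(u_i)$ has no terms of degree below $N$, then its term of degree $N$ lies in $\Sigma_N$.

(b) If $(u_i+v_i+O(n+1))_i$ also has maximum rank, where $v\in S_n^d$ and $n\ge2$, then $v\in Z_n$.

(c) Suppose that series $v_i$ without constant term satisfy
$$\sum_if_i'(u_i)\,v_i\in\sum_i\mathbb C[[u_i]]\quad\text{for every relation }f.\tag{9}$$
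Then the lowest homogeneous part of $v$, of degree $n$, lies in $Z_n$.

*Proof.* (a) We may discard the constant terms. If $(f_i)$ has order $j<N$, its leading coefficient lies in $A_j$. Subtract a relation with that leading coefficient. After finitely many steps the order is at least $N$, and the claim follows.

For (b), take a relation $f$ of the second web with leading coefficient $c\in A_k$. Then
$$\sum f_i(u_i)=-k\sum c_i\ell_i^{k-1}v_i+O(n+k),$$
and (a) gives (2). For (c), apply (a) in the same way to the left side of (9). ∎

**Proof of Theorem A(1)–(3).** For $n\ge2$, the part $u^{[n]}$ of degree $n$ of a normalized web ranges over
$$C_n=\{v\in S_n^d:\ v_1=v_2=0,\ v_3(x,0)=v_3(x,x)=0,\ v_i(0,y)=0\text{ for }i\ge3\}.$$
This is a complement of $B_n$. Indeed, the first two conditions determine $\xi$ from $b$. The conditions on $v_3$ then involve $b_3-b_1$, $b_3-b_2$ and $2^nb_3-b_1-b_2$, which are independent. The remaining conditions determine the other $b_i$.

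Since $U$ is affine, a matrix of regular functions on $U$ that is injective at every point has a regular left inverse. The $\ell_i^N$ with $i\le\min(d,N+1)$ form a basis of $\Sigma_N$. So there are projections $p_N:S_N\to\Sigma_N$ depending regularly on $a$.

Let $c$ run through the bases of the $A_k$ given by monomials in (1). Construct $f_i^c(u)=c_iu^k+\cdots$ recursively. In each degree $N>k$, use only the indices $i\le\min(d,N+1)$, and choose the unique coefficients for which the term of degree $N$ of
$$E^c=\sum_if_i^c(u_i)$$
lies in $\ker p_N$. If all $E^c$ vanish, the web has maximum rank. The converse follows from Lemma 4(a).

The term of degree $k+n-1$ of $E^c$ is a polynomial in $u^{[2]},\dots,u^{[n]}$ with coefficients regular in $a$. It involves $u^{[n]}$ only through $k(1-p_{k+n-1})\sum c_i\ell_i^{k-1}u_i^{[n]}$. So maximum rank of a normalized formal web is equivalent to a system
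$$\Lambda_n(a)\,u^{[n]}=P_n\big(a,u^{[2]},\dots,u^{[n-1]}\big),\qquad n\ge2,\tag{10}$$
where $\Lambda_n(a)$ is linear and $\ker\Lambda_n(a)=Z_n\cap C_n\cong Z_n/B_n$.

For $n\ge d+2$, the matrix $\Lambda_n(a)$ is injective for every $a$, by Lemma 2(b). Regular left inverses therefore express all these $u^{[n]}$ as regular functions on $J$. Substituting them into (10) defines a Zariski closed subset of $J$. Its points correspond bijectively to the normalized formal webs of maximum rank.

By Proposition 3, a formal or smooth web of maximum rank is equivalent to an analytic one. By uniqueness, its normal form is analytic. So the closed subset is $\mathcal M_d$. A web whose jet is real equals its complex conjugate, by bijectivity. This proves (1) and (3).

Consider a Zariski tangent vector of $\mathcal M_d$ at $W$. Apply it to the Taylor coefficients of the $u_i$ to obtain series $v_i$, which determine it. Applying it to $E^c=0$ gives (9). Filter the tangent space by the order of $v$. By Lemma 4(c), the graded piece of degree $n\ge2$ embeds in $Z_n\cap C_n\cong Z_n/B_n$. The piece of degree $1$ has dimension at most $\dim U=d-3=\dim Z_1/B_1$. Lemma 2(b) gives the dimension bound.

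To compute $\mathcal M_d$, take $r=\pi_d$ in Section 3. For each of the finitely many systems (6), compute the admissible initial values with independent relations. The jet of the normal form is a computable regular function of $Y(0)$ and the homothety parameter. Elimination computes the Zariski closure of the union of the images, which is $\mathcal M_d$. ∎

## 5. Algebraic webs

For $a\in U$ take $F=st(s-t)\prod_{i\ge4}(s-a_it)$, and let
$$\varphi=F+\varphi_{d-1}+\dots+\varphi_0,\qquad\varphi_j\in R_j.$$
The dual web $W_\varphi$ is defined near $0$ by the $d$ intersection points of the curve $\varphi=0$ with the line $xs+yt=1$. Every algebraizable germ is equivalent to some $W_\varphi$.

Choose linear forms $n_i$ independent of $\ell_i$. Parametrize the $i$-th branch at infinity by $(s,t)=(\ell_i+\theta_i(u)n_i)/u$, where $\theta_i(0)=0$. The first integrals then satisfy
$$u_i=\ell_i+\theta_i(u_i)\,n_i.\tag{11}$$
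With arbitrary $\theta_i$, formula (11) describes every web of straight lines with these linear parts.

Let $1\le w\le d$. Adding $\psi\in R_{d-w}$ to $\varphi$ leaves the terms of $u_i$ of degree $\le w$ unchanged. It changes the term of degree $w+1$ by
$$v_i^\psi=-\frac{\psi(\ell_i)}{(\partial_{n_i}F)(\ell_i)}\,n_i\ell_i^w.$$
Let $K_w=\{(c_in_i\ell_i^w)_i:c\in\mathbb C^d\}$. The map $\psi\mapsto v^\psi$ is injective, and by Lemma 4(b) its image lies in $K_w\cap Z_{w+1}$.

**Lemma 5.** $K_w\cap B_{w+1}$ is zero for $w\ge2$ and has dimension at most $2$ for $w=1$. Every element of $K_w\cap Z_{w+1}$ has the form $v^\psi$.

*Proof.* Elements of $K_w$ satisfy $\tau_i^2v_i=0$. If also $v_i=\ell_i\circ\xi+b_i\ell_i^{w+1}$, then $(\beta\partial_x-\alpha\partial_y)^2(\alpha\xi_1+\beta\xi_2)$ is a cubic in $(\alpha,\beta)$ with $d\ge4$ roots. So it vanishes:
$$\xi_{1,yy}=\xi_{2,xx}=0,\qquad\xi_{1,xx}=2\xi_{2,xy},\qquad\xi_{2,yy}=2\xi_{1,xy}.$$
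These equations force all third derivatives of $\xi$ to vanish, and their quadratic solutions form a plane. Since $\xi$ determines $v$, the first assertion follows.

By (3), $K_w\cap Z_{w+1}\subset Z^0_{w+1}$. The first assertion and Lemma 2(c) bound the dimension of $K_w\cap Z_{w+1}$ by $d+1-w=\dim R_{d-w}$. ∎

A translation of $(s,t)$ changes $W_\varphi$ by a projective map tangent to the identity. It adds a combination of $F_s,F_t$ to $\varphi_{d-1}$. By Lemma 5, these two forms therefore span the kernel of $\psi\mapsto v^\psi\bmod B_2$.

There is a unique translation making $\varphi_{d-1}$ divisible by $st$. The pairs $(a,\varphi)$ with this property form a smooth irreducible variety of dimension $\lambda_d$, which maps onto $\mathcal L_d$.

The term $u^{[w+1]}$ of the normal form is an injective linear function of $\varphi_{d-w}$, plus a function of $a$ and the $\varphi_j$ with $j>d-w$. Regular left inverses thus recover $\varphi$ as a regular function on $J$. So the map is a closed embedding. Hence **$\mathcal L_d$ is closed, smooth and irreducible of dimension $\lambda_d$.**

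**Proof of Theorem A(4) and (5).** If the line fields of two webs have the same $d$-jet, their first integrals can be chosen with the same $(d+1)$-jet. Part (1) then gives the equivalence.

For sharpness, fix a nonzero $\varphi_{d-1}$ divisible by $st$, and vary only $\varphi_0$. The $(d-1)$-jets of the line fields do not change. The normal forms are distinct and have the same nonzero $u^{[2]}$, so no two are homothetic.

For (5), the first integrals agree through degree $d+1$ with some of the form (11). Suppose they agree with those of $W_\varphi$ through degree $w\le d$. The difference in degree $w+1$ lies in $K_w\cap Z_{w+1}$, by (11) and Lemma 4(b). By Lemma 5 we can remove it by changing $\varphi_{d-w}$. After $d$ steps, (4) applies. ∎

## 6. Deformations of algebraic webs

Define
$$\mathcal E(\varphi)=\{M\in\mathbb C[[x,y]]:\ \varphi(\partial)(qM)=0\text{ for all }q\in S_2\},\qquad e(\varphi)=\dim\mathcal E(\varphi).$$

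**Proposition 6.** The Zariski tangent space of $\mathcal M_d$ at $W_\varphi$ has dimension at most $\lambda_d+\binom{d-3}{2}e(\varphi)$.

*Proof.* For $d=4$ this is the tangent space bound of Section 4. Assume $d\ge5$.

Let $\Phi(P_0,P_1,P_2)$ be the form of degree $d$ with $\Phi(-1,s,t)=\varphi$. Its branches at infinity are $P^i(u)=(-u,\ell_i+\theta_i(u)n_i)$. By Abel's theorem [PP2, Ch. 3], there are units $\rho_i$ such that
$$\sum_i\rho_i(u_i)\,Q(P^i(u_i))\,du_i=0$$
for all ternary forms $Q$ of degree $m$. Evaluating at $0$ shows that $(\rho_i(0))_i\in A_{d-2}$. So we may take $\rho_i(0)=\gamma_i$.

Let $v$ be a tangent vector. Transport it from the normal form to the coordinates and first integrals (11). This does not change its lowest homogeneous part. Put
$$h(Q)=\sum_i\rho_i(u_i)\,Q(P^i(u_i))\,v_i.$$
Regard $h(Q)$ as homogeneous of degree $0$ in $X=(X_0,X_1,X_2)$, with $x=X_1/X_0$ and $y=X_2/X_0$. We claim that
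$$\sum_bX_b\,h(P_bQ)=0\quad(\deg Q=m-1),\qquad\Phi(\partial_X)\,h(Q)=0\quad(\deg Q=m).\tag{12}$$

The first identity follows from $X\cdot P^i(u_i)=0$. For the second, by (9) it suffices to treat a series $f(u_i)$, and by truncation we may take $f$ polynomial. As in the classical theory of the Radon transform, Cauchy's formula gives
$$\partial_{X_b}f(u_i)=-\frac1{2\pi\sqrt{-1}}\oint\frac{f'(u)\,P_b^i(u)}{X\cdot P^i(u)}\,du.$$
So $\Phi(\partial_X)f(u_i)$ is a constant multiple of $\oint f'\,\Phi(P^i)\,(X\cdot P^i)^{-d}du$, which is zero.

For $j=0,1,2$ define commuting operators by
$$(\Omega_jh)(Q)=\sum_{b,c}\epsilon_{jbc}\,\partial_{X_c}h(P_bQ),$$
where $\epsilon$ is the alternating symbol. Each $k=\Omega_jh$ is homogeneous of degree $-1$. It again satisfies $\sum_bX_bk(P_bQ)=0$, now for $\deg Q=m-2$, because $\sum\epsilon_{jbc}P_bP_c=0$.

By this identity and Euler's, component $c$ of the cross product of $X$ with $\big((\Omega_bk)(Q)\big)_b$ is
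$$\sum_bX_b\partial_{X_b}k(P_cQ)-\sum_bX_b\partial_{X_c}k(P_bQ)=-k(P_cQ)+k(P_cQ)=0.$$
Thus $X_c\Omega_bk=X_b\Omega_ck$. Using this twice gives
$$\Omega_b\Omega_ch=X_bX_c\,T,\qquad T:=X_0^{-2}\,\Omega_0^2h.$$
By (12), $\Phi(\partial_X)\big(X_bX_cT(Q)\big)=0$ for every $Q$ of degree $d-5$.

Write $T(Q)=\sum_nT_n(X_1,X_2)X_0^{-n-4}$ with $T_n$ of degree $n$. The substitution $X_0^{-j}\mapsto1/(j-1)!$ turns $\partial_{X_0}$ into $-1$, and it commutes with all operations in $X_1,X_2$. Hence
$$\sum_n\frac{T_n(x,y)}{(n+3)!}\in\mathcal E(\varphi).$$
So the linear map $v\mapsto T$ has rank at most $\binom{d-3}{2}e(\varphi)$.

Suppose that $T=0$ and that $v$ has order $n\ge2$. Take $Q=G(P_1,P_2)$ and set $X_0=1$. The term of degree $n-2$ of $(\Omega_0^2h)(Q)$ is the left side of (3) for the lowest part of $v$. That part therefore lies in $Z_n^0\cap C_n$. Filtering by order as in Section 4 and using Lemma 2(c), we see that the kernel of $v\mapsto T$ has dimension at most $\lambda_d$. ∎

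For each point $P$ of the $(s,t)$-plane, choose affine coordinates centered at $P$ and positive weights on them. Let $\varphi_P$ be the part of $\varphi$ of lowest weight, and put $e_P=\dim R/I_2(\varphi_P)$. At points of multiplicity $\le2$, including those off the curve, we take equal weights, so that $e_P=0$.

**Lemma 7.**

(a) $e(\varphi)\le\dim R/I_2(F)$.

(b) If the curve has no point of multiplicity $\ge3$, or if $d\le5$, then $e(\varphi)\le\sum_Pe_P$.

*Proof.* (a) The lowest homogeneous part of $M\in\mathcal E(\varphi)$ lies in $\mathcal E(F)$. Apply Lemma 1.

(b) Write $\exp_P=\exp(s_Px+t_Py)$. Let $\mathrm{Exp}$ be the space of finite sums of polynomials times the $\exp_P$. These are exactly the series annihilated by an ideal of finite codimension in $R$. We first show that $\mathcal E(\varphi)\subset\mathrm{Exp}$. In this proof, elements of $R$ act as differential operators.

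*Step 1: a second annihilator.* For $M\in\mathcal E(\varphi)$ put $\nu=(x^2M,xyM,y^2M)$. Then $\varphi\nu=0$ and
$$\chi(\nu):=(y\nu_1-x\nu_2,\ y\nu_2-x\nu_3)=0.$$
Applying $\varphi$ to $\chi(\nu)$ gives
$$\varphi_t\nu_1-\varphi_s\nu_2=0,\qquad\varphi_t\nu_2-\varphi_s\nu_3=0.$$
Apply $\varphi_t$ to the first component of $\chi(\nu)$ and $\varphi_s$ to the second, and subtract. This gives
$$\varphi_{tt}\nu_1-2\varphi_{st}\nu_2+\varphi_{ss}\nu_3=0.$$
So $\nu$ is annihilated by the determinant of these three equations,
$$H=\varphi_{ss}\varphi_t^2-2\varphi_{st}\varphi_s\varphi_t+\varphi_{tt}\varphi_s^2.$$

The curve is reduced, and $H$ vanishes on a component exactly when that component is a line. Let $g_j$ be the linear factors of $\varphi$, and $g=\prod g_j$. Then $\varphi/g$ and $H/g$ are coprime, so $g\nu\in\mathrm{Exp}^3$.

The operator $g$ is surjective on $\mathrm{Exp}$. Also $\ker g=\sum\ker g_j$ in $\mathbb C[[x,y]]=R^*$, because $(g)=\bigcap(g_j)$. Hence
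$$\nu\equiv\sum_j\nu^j\pmod{\mathrm{Exp}^3},\qquad g_j\nu^j=0.$$

*Step 2: the contribution of a line.* The series $\chi(\nu^j)$ is killed by $g_j^2$. Modulo $\mathrm{Exp}^2$, it is also killed by $\prod_{i\ne j}g_i^2$. So it lies in $\mathrm{Exp}^2$.

Make an affine change of $(s,t)$ so that $g_j=t$. This amounts to a linear change of $(x,y)$ and multiplication by an exponential. Now $\nu^j$ depends only on $x$. Differentiating $\chi(\nu^j)$ in $y$ gives $\nu_1^j,\nu_2^j\in\mathrm{Exp}$, and then $x\nu_3^j\in\mathrm{Exp}$. In the original coordinates this says
$$\nu^j\equiv\sum_{P:\,g_j(P)=0}\frac{c_{jP}\exp_P}{l_j}\pmod{\mathrm{Exp}^3},\qquad\sum_Pc_{jP}=0.\tag{13}$$
The sums are finite, $c_{jP}\in\mathbb C^3$, and $l_j\in S_1$ is the direction of the line $g_j=0$. The $l_j$ are pairwise independent, since $F$ is squarefree.

*Step 3: these contributions vanish.* Exponentials are linearly independent over $\mathbb C(x,y)$. So $\chi$ kills the coefficient of each $\exp_P$ in $\nu$. By degree, it kills separately the polynomial part of this coefficient and the part $\sum_jc_{jP}/l_j$.

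The latter therefore equals $(x^2,xy,y^2)\kappa_P$, where $\kappa_P$ is rational and homogeneous of degree $-3$. The poles of $\kappa_P$ are simple and lie along the $l_j$ with $c_{jP}\ne0$. So if some $c_{jP}$ is nonzero, then at least three are nonzero at the same point $P$. Call such a point *active*. It has multiplicity at least $3$.

By (13), three of the lines through an active point each contain another active point. So there are at least three active points, and together they lie on at least $3+2+1=6$ line components. Under either hypothesis of (b) there are thus no active points.

It follows that $M=\sum_P\exp_P\cdot M_P$ with polynomials $M_P$. Each satisfies $\varphi(P+\partial)(qM_P)=0$ for all $q\in S_2$. The part of $M_P$ of highest weight satisfies the same equations with $\varphi_P$. By Lemma 1 it is annihilated by $I_2(\varphi_P)$. So the possible $M_P$ form a space of dimension at most $e_P$. ∎

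**Proof of Theorem C.** If there is no point of multiplicity $\ge3$, Lemma 7(b) gives $e(\varphi)=0$. By Proposition 6, the tangent space of $\mathcal M_d$ at $W_\varphi$ has dimension at most $\dim\mathcal L_d$. So $\mathcal M_d$ is smooth there and coincides locally with $\mathcal L_d$. Since $\mathcal L_d$ is closed and irreducible, it is a component. ∎

Every component of $\mathcal M_d$ meets $\mathcal L_d$. Indeed, the homotheties preserve each component, and the limit as $\varepsilon\to0$ is the parallel web $W_F$. For $d=4$, Proposition 6 therefore gives $\mathcal M_4=\mathcal L_4$, which recovers the Lie–Poincaré theorem.

## 7. Proof of Theorem D

Let $\mathcal X\ne\mathcal L_5$ be a component of $\mathcal M_5$. Let $\mathcal Y$ be a component of the nonempty set $\mathcal X\cap\mathcal L_5$, and let $W_\varphi$ be a general point of $\mathcal Y$.

By Proposition 6, near this point $\mathcal M_5$ embeds in a manifold of dimension $15+e(\varphi)$. Since $\dim\mathcal L_5=15$, the dimension inequality for intersections gives
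$$\dim\mathcal X\le\dim\mathcal Y+e(\varphi).\tag{14}$$

By Theorem C the quintic has a point of multiplicity $\ge3$. Translate it to the origin, so that $\varphi=F+\varphi_4+\varphi_3$. Here $F$, $\varphi_4$ and $\varphi_3$ depend on $2$, $5$ and $4$ parameters. We split these curves into finitely many constructible families. The general point of $\mathcal Y$ lies in one of them, so that family's dimension bounds $\dim\mathcal Y$.

At a triple point whose tangent cone is not a cube, the second partials of the cone span $R_1$. So $e_P=1$ there.

**Case 1: at least two points have multiplicity $\ge3$.** By Bézout's theorem, the line through two such points is a component. The residual quartic does not contain this line, so it meets it with multiplicity exactly $2$ at each point. Thus both points are triple, and their tangent cones are not cubes.

The multiplicities $\mu$ of the points of a reduced quintic satisfy $\sum\mu(\mu-1)\le20$. So there are at most three triple points, and $e\le3$. One of the five linear factors of $F$ divides both $\varphi_4$ and $\varphi_3$. So the family has dimension at most $2+4+3=9$.

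In the remaining cases the origin is the only point of multiplicity $\ge3$.

**Case 2: $\varphi_3$ is not a cube.** The dimension is at most $11$, and $e\le1$.

**Case 3: $\varphi_3$ is a nonzero cube.** Cubes depend on two parameters. Choose linear coordinates in which $\varphi_3=t^3$.

If $t^2\nmid\varphi_4$, the dimension is at most $9$. With weights $(3,4)$ or $(2,3)$ on $(s,t)$, the initial form is $t^3+cs^4$ or $t^3+cs^3t$, with $c\ne0$. In both cases $I_2\supset(t,s^2)$, so $e\le2$.

If $t^2\mid\varphi_4$, the dimension is at most $7$. If moreover $t\nmid F$, the weights $(3,5)$ give the initial form $t^3+cs^5$, and $e\le3$. Otherwise the weights $(1,2)$ give $t^3+\alpha s^2t^2+\beta s^4t$, where $\beta\ne0$ because $F$ is squarefree. Then $I_2$ contains
$$3t+\alpha s^2,\qquad(3\beta-\alpha^2)s^3,\qquad\alpha(\alpha^2-18\beta)s^4.$$
The last two coefficients cannot both vanish, so $e\le4$.

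**Case 4: $\varphi_3=0$.** If $\varphi_4$ has no root of multiplicity $\ge3$, then $I_2(\varphi_4)$ contains two coprime quadrics. So $e\le4$, and the dimension is at most $7$.

Otherwise $\varphi_4$ lies in the three-dimensional cone of forms $l^3l'$, which includes $0$. Here we use Lemma 7(a). The ideal $I_2(F)$ contains two coprime cubics. The quotient of $R$ by these is Gorenstein, with Hilbert function $1,2,3,2,1$.

If the three second partials of $F$ are independent, the third cubic removes one dimension in degree $3$ and also the socle. Then $e\le7$, and the dimension is at most $5$.

If they are dependent, the squarefree form $F$ is a sum of two fifth powers, by Sylvester's theorem. This leaves finitely many values of $a$. Then $e\le9$, and the dimension is at most $3$.

In every case the right side of (14) is at most $12$. ∎
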